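# Guaranteed Probability of Discovery in Future Counting Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bityukov and Krasnikov derived the significance $S_{12}=\sqrt{s+b}-\sqrt b$ for one counting channel in the Gaussian approximation. We show that it gives a sharp guarantee for exact Poisson statistics, with any number of channels and arbitrarily small backgrounds. Let $S$ be the sum in quadrature of $S_{12}$ over the channels. For $z\ge5$ and $z\le 2S\le 4z/3$, the Neyman–Pearson test makes a $z\sigma$ discovery with probability at least $\Phi(2S-z)$, where $\Phi$ is the standard normal distribution function. No larger function of $S$ has this property. In particular, the median discovery significance is at least $2S$ whenever $2S\ge5$. The guarantee extends to cross sections known only within intervals. We also bound the expected exclusion limit and the common area of the two distributions.

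## 1 Introduction

The proposal for a search has to say how likely the experiment is to find the signal. Simulation supplies the average numbers $b_i$ of background events and $s_i$ of signal events in each channel or histogram bin. The counts $n_i$ are independent Poisson variables. Their means are $b_i$ for standard physics (distribution $P_0$) and $\mu_i=b_i+s_i$ for new physics (distribution $P_1$).

For one channel the following significances are in use:

(a) $S_1=s/\sqrt b$;

(b) $S_{12}=\sqrt{s+b}-\sqrt b$, advocated by Bityukov and Krasnikov [1];

(c) the Asimov significance $Z_A=\sqrt{2[(s+b)\ln(1+s/b)-s]}$ [3].

In ref. [1] the common area of $P_0$ and $P_1$ was found to be $\kappa=2\Phi(-S_{12})$ in the Gaussian approximation. Formula (20) of ref. [2] amounts to the approximate rule that a $z\sigma$ discovery has probability $\Phi(2S_{12}-z)$.

Later work has refined (c). Bhattiprolu, Martin and Wells [4] evaluate the exact Poisson tail at the mean count, and Canonero and Cowan [5] add higher-order asymptotic corrections. These are estimates for one signal region. For one count there are also rigorous normal bounds [6, 7].

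With several channels the optimal statistic is a weighted sum of Poisson variables. For given rates its tail can be computed numerically [8] or bounded by the tail of the total count [9]. The general guarantees known to us in terms of $S_{12}$, which is a Hellinger distance, are exponential bounds of Chernoff type [10, 11, 12]. They are not sharp even for Gaussian statistics.

The value of (a) or (c) by itself guarantees nothing. At fixed $s$ both tend to infinity as $b\to0$. Yet no test of level $\Delta$ has discovery probability above $\Delta+1-e^{-s}$, since with probability $e^{-s}$ no signal event occurs. So what discovery probability can a proposal promise from a single significance?

In this paper we answer this question for

$$S^2=\sum_i\left(\sqrt{s_i+b_i}-\sqrt{b_i}\right)^2 .\tag{1}$$

Let $P_{\rm dis}(z)$ be the discovery probability of the Neyman–Pearson test of level $\Phi(-z)$, with the usual randomization on ties. Our main result is

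$$\inf P_{\rm dis}(z)=\Phi(2S-z)\qquad\text{for } z\ge5,\quad z\le2S\le 4z/3 .\tag{2}$$

The infimum is over all numbers of channels and all nonnegative rates with the given $S$. Thus the approximate rule of ref. [2] is the exact worst case over all counting experiments. At $5\sigma$, formula (2) covers discovery probabilities from 50% to 95%.

Section 2 proves the inequality on which (2) rests. Section 3 treats systematic errors and Section 4 exclusion limits. Section 5 proves (2) and bounds the cost of omitting the randomization. Section 6 concludes.

## 2 Statistical fluctuations in many channels

Channels with $s_i=0$ are dropped. We take $b_i>0$, since the case $b_i=0$ follows by continuity. The logarithm of the likelihood ratio is

$$T=\sum_i (w_in_i-s_i),\qquad w_i=\ln(1+s_i/b_i)>0 .$$

As in ref. [1], $\alpha$ is the probability of missing the signal and $\beta$ is the probability of a false discovery. Define the weighted common area

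$$\kappa(t)=\sum_{\mathbf n}\min\{P_1(\mathbf n),e^tP_0(\mathbf n)\}=E_0\min\{e^T,e^t\}.$$

A test that claims discovery for $T>t$ and does not for $T<t$ has $\alpha+e^t\beta=\kappa(t)$, however ties are treated. The quantity $\kappa$ of ref. [1] is $\kappa(0)$.

Throughout we write $d=2S$, $\varphi=\Phi'$ and $x_+=\max(x,0)$.

**Theorem 1.** *Suppose that*

$$d\ge5,\qquad 9.72\le t\le0.58\,d^2,\qquad K_0\equiv\frac t6\Big(1+\frac{4t}{3d^2}\Big)\ge\max\{2.05,\ \ln d+0.15\}.\tag{3}$$

*Then*

$$\kappa(t)\le\int_d^\infty\varphi\big((x/2-t/x)_+\big)\,dx .\tag{4}$$

For $t\le d^2/2$, differentiation in $d$ shows that the right side equals

$$\kappa_G(t)=\Phi(t/d-d/2)+e^t\,\Phi(-t/d-d/2).\tag{5}$$

This is the weighted common area of two unit Gaussians a distance $d$ apart.

The proof occupies Sections 2.1–2.4. We reduce a product of Fourier transforms to a single factor by convexity, a device used by Haagerup [13] and Ball [14]. To lose nothing in this step, we first write $\kappa(t)$ as an integral whose integrand is positive in the Gaussian limit.

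### 2.1 Reduction to one channel

We have $\min\{e^x,e^t\}=e^{(x+t)/2}e^{-|x-t|/2}$ and

$$e^{-|x|/2}=\frac12\int_0^\infty\frac{e^{-v/8-x^2/(2v)}}{\sqrt{2\pi v}}\,dv .$$

For each $v$, write the Gaussian factor as an integral along a line $\theta=\sigma+i\xi$ and average over $x=T$. This gives

$$\kappa(t)=\frac12\int_0^\infty dv\int_{-\infty}^\infty\frac{d\xi}{2\pi}\,M(\theta)\,e^{(1-\theta)t-v\theta(1-\theta)/2},\qquad M(\theta)=E_0e^{\theta T}.\tag{6}$$

The inner integral does not depend on $\sigma$, so we may choose a different line for each $v$. Put

$$D=d^2+v,\qquad \eta=d^2/D,\qquad u=\min\{1/2,\ t/D\},\qquad\sigma=1/2+u .$$

A single channel with weight $w$ and with the full value of $S$ has

$$y=e^{-w/2},\qquad \mu=\frac{d^2}{4(1-y)^2},\qquad \ln M_w(\theta)=-\mu\left[\theta+(1-\theta)y^2-e^{-(1-\theta)w}\right].$$

Let $\pi_i$ be the fraction of $S^2$ contributed by channel $i$. Then

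$$|M|=\prod_i|M_{w_i}|^{\pi_i}\le\sum_i\pi_i|M_{w_i}|$$

by the inequality between geometric and arithmetic means. Define

$$h=(1-\sigma)w,\qquad\lambda=\mu e^{-h},\qquad X=\mu\left[\sigma+(1-\sigma)y^2\right]-\lambda-\tfrac12d^2\sigma(1-\sigma).$$

Taking the modulus of the integrand in (6), we obtain

$$\kappa(t)\le\sum_i\pi_i\int_0^\infty W(v)F_{w_i}(v)\,dv,\tag{7}$$

where

$$W=\frac{e^{(1-\sigma)t-D\sigma(1-\sigma)/2}}{2\sqrt{2\pi D}},\qquad 
F_w=e^{-X}\sqrt{\frac D{2\pi}}\int_{-\infty}^\infty e^{-v\xi^2/2-\lambda(1-\cos w\xi)}\,d\xi .$$

The substitution $x=\sqrt D$ shows that $\int_0^\infty W\,dv$ is the right side of (4). It therefore suffices to prove two statements for every $w>0$:

**(A)** $\displaystyle\int_0^{d^2/2}WF_w\,dv\le\int_0^{d^2/2}W\,dv$;

**(B)** $F_w(v)\le1$ for $v>d^2/2$.

Put $K=d^2\sigma u/2$. In the range of (A) we have $u\ge 2t/(3d^2)$, and so

$$\eta\ge2/3,\qquad d^2u\ge6.48,\qquad K\ge K_0 .\tag{8}$$

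### 2.2 Auxiliary estimates

*The weight $W$.* Let $\widetilde W=W/\sqrt\eta$. Differentiation gives

$$-\frac{\widetilde W'}{\widetilde W}=\frac18-\frac{u^2}2\in\Big[0,\frac18\Big],\qquad
-\frac{W'}{W}=\frac18-\frac{u^2}2+\frac1{2D}\le0.127 .\tag{9}$$

For $u=t/D$ the last bound follows from $1/(2D)-t^2/(2D^2)\le1/(8t^2)$. For $u=1/2$ it follows from $D\ge25$.

*A Bessel function.* Let

$$J(x)=e^{-x}I_0(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-x(1-\cos\phi)}d\phi .$$

Then

$$J(x)\le\frac1{2\sqrt x},\qquad J(x)\le\frac{1+0.43/x}{\sqrt{2\pi x}},\qquad I_0(x)\le e^{x^2/4}.\tag{10}$$

The third bound holds term by term in the power series. For the first, use $I_0(x)^2=\sum_k\binom{2k}k(x/2)^{2k}/k!^2$ and $(2k+1)\binom{2k}k^2\le16^k$. They give $4xI_0(x)^2\le2\sinh2x$.

For the second, write

$$J(x)=\frac1{\pi\sqrt2}\int_0^2e^{-x\zeta}\zeta^{-1/2}[1+\zeta k(\zeta)]\,d\zeta,\qquad 1+\zeta k(\zeta)=(1-\zeta/2)^{-1/2}.$$

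The function $k$ increases, and its mean with weight $\zeta^{1/2}$ on $[0,2]$ is $3(\pi-2)/4<0.86$. By Chebyshev's integral inequality, replacing $k$ by this mean increases the integral. Extending the range to $(0,\infty)$ gives the bound.

*The integral $F_w$.* We use three bounds:

$$F_w\le e^{-X}(1-\eta)^{-1/2},\tag{11}$$

$$F_w\le e^{-X}\frac{\sqrt{2\pi D}}w\,J(\lambda)\,\Theta(v),\qquad\Theta(v)=\sum_{j\in\mathbb Z}e^{-2\pi^2j^2v/w^2},\tag{12}$$

$$F_w\le e^{-X}\frac{\sqrt{2\pi D}}w\left[J\Big(\lambda+\frac v{w^2}\Big)+J(\lambda)A(v)\right],\qquad A(v)=\sum_{j\ge1}e^{-\pi^2j^2v/(2w^2)}.\tag{13}$$

For (11), drop the term $\lambda(1-\cos w\xi)$. For the other two, fold the integral onto $|\xi|\le\pi/w$. This replaces the Gaussian factor by $\sum_je^{-v(\xi+2\pi j/w)^2/2}$. The sum has positive Fourier coefficients, so it is largest at $\xi=0$, which gives (12).

For (13), use $\xi^2/2\ge(1-\cos w\xi)/w^2$ in the term $j=0$. In the remaining terms the numbers $|\xi+2\pi j/w|$, in increasing order, are at least $\pi/w,\ 2\pi/w,\ 3\pi/w,\dots$

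*The exponent $X$.* Since $\mu\ge d^2/4$, the definition of $X$ gives

$$X+\lambda\ge K .\tag{14}$$

Expanding the square and integrating verifies the identity

$$X=K(1-\sigma)\int_0^we^{ux}H_w(x)\,dx,\qquad H_w(x)=e^{-x/2}\left(\frac{1-e^{-(w-x)/2}}{1-e^{-w/2}}\right)^2 .\tag{15}$$

The ratio $(1-e^{-c(w-x)})/(1-e^{-cw})$ increases with $c$. Lowering $c$ from $1/2$ to $1-\sigma$ in (15), we get

$$X\ge Kh\int_0^1\frac{\sinh^2(h\zeta/2)}{\sinh^2(h/2)}\,d\zeta=\frac{Kh}{g(h)},\qquad g(h)=h+\frac{h(h-1+e^{-h})}{\sinh h-h}.$$

The integrand decreases with $h$, so $g$ increases. The difference $g(h)-h$ decreases, being the ratio of the decreasing function $(h-1+e^{-h})/h^2$ to the increasing function $(\sinh h-h)/h^3$. Also $g(1.5)<3.23$ and $g(3.3)-3.3<0.8$. Hence

$$X\ge h/2\quad\text{if}\quad(K\ge1.62,\ h\le1.5)\quad\text{or}\quad(K\ge2.05,\ h\le2K-0.8).\tag{16}$$

Below we write $r=2(1-y)/w$, so that $\mu w^2=d^2/r^2$.

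### 2.3 The case $w\le3$

At first assume only that $\eta\ge2/3$, $u\le 1/2$ and $d^2u\ge6.48$. Then $K\ge1.62$ and $h\le1.5$, so (16) gives $e^{2X}\lambda w^2\ge d^2/r^2$. From $e^{uw}\ge e\,uw$ and $16\sinh^2(w/4)\le1.21w^2$ we also have

$$\lambda=\frac{d^2e^{uw}}{16\sinh^2(w/4)}\ge\frac{14.5}w .$$

Formula (13) and the second bound in (10) now yield

$$F_w\le(1+0.03w)\left[(1-\eta+\eta/r^2)^{-1/2}+rA(v)/\sqrt\eta\right].$$

Put $q=1/r-1=w/4+(w/4)\coth(w/4)-1$. The inequality $x\coth x\ge1+x^2/3-x^4/45$ gives $q\ge w/4+w^2/50$. By convexity of the square,

$$(1-\eta+\eta/r^2)^{1/2}\ge1+\eta q\ge1+2q/3\ge(1-w/8)^{-1}.$$

The last step uses $(1/6+w/75)(8-w)\ge1$ on $[0,3]$. Thus

$$F_w\le(1+0.03w)\left[1-w/8+rA(v)/\sqrt\eta\right].\tag{17}$$

We have $\int_0^\infty A\,dv=w^2/3$. By (9) and $d^2/2\ge12.5$,

$$\int_0^{d^2/2}\widetilde WA\,dv\le\frac{w^2}3W(0),\qquad
\int_0^{d^2/2}W\,dv\ge W(0)\int_0^{12.5}e^{-0.127v}dv\ge6.26\,W(0).$$

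Since $rw=2(1-y)<1.56$, the mean of $F_w$ with weight $W$ on $[0,d^2/2]$ is at most

$$(1+0.03w)\left[1-w/8+rw^2/18.7\right]\le(1+0.03w)(1-0.04w)\le1 .\tag{18}$$

This proves (A).

For (B), observe that

$$F_w=E\exp\left\{-\left[X+\lambda(1-\cos w\xi)-d^2\xi^2/2\right]\right\},$$

where $\xi$ is a centred Gaussian variable of variance $1/D$. At fixed $D$, $u$ and $w$ the square bracket is proportional to $d^2$. Let $\hat F$ be the same expression with $d^2$ replaced by $\hat d^2=2D/3>d^2$. Jensen's inequality gives $F_w\le\hat F^{\,d^2/\hat d^2}$.

The parameters of $\hat F$ are $\hat\eta=2/3$, $\hat v=D/3\ge12.5$ and $\hat d^2u=2t/3\ge6.48$, so (17) applies to it. As $A$ decreases, $A(\hat v)\le w^2/(3\hat v)$, whence $A(\hat v)/\sqrt{\hat\eta}\le w^2/30$. By (18), $\hat F\le1$. This proves (B).

### 2.4 The case $w\ge3$

In the range of (A) we claim that

$$e^{-X}J(\lambda)\le\frac1{2\sqrt\mu}=\frac{1-y}d .\tag{19}$$

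If $h\le2K-0.8$, this follows from (16) and the first bound in (10). Otherwise (3) and (8) give $h>3.3$ and $h>2\ln d-0.5$. Then $y\le e^{-h}<0.037$ and $\lambda<e^{0.5}/(4\cdot0.963^2)<0.445$. By (14) and (10),

$$e^{-X}J(\lambda)\le e^{-K+\lambda^2/4}\le e^{-0.1}/d<(1-y)/d .$$

So (19) holds, and (12) becomes $WF_w\le\sqrt{\pi/2}\;r\,\Theta\,\widetilde W$.

The function $\Theta$ decreases, while $\widetilde We^{v/8}$ does not decrease, by (9). Hence the mean $\bar\Theta$ of $\Theta$ with weight $\widetilde W$ on $[0,d^2/2]$ is at most its mean with weight $e^{-v/8}$ on $[0,12.5]$. The partial fraction expansion of $\coth$ gives

$$\frac18\int_0^\infty e^{-v/8}(\Theta-1)\,dv=\frac w4\coth\frac w4-1=\frac{1+y}{2r}-1 .$$

For $w\ge3$ we have $y<0.224$ and $r/y=(e^{w/2}-1)/(w/2)>2.32$. Since $1-e^{-12.5/8}>0.79$,

$$r\bar\Theta\le r+\frac{(1+y)/2-r}{0.79}\le0.633(1+y)-0.265\,r<0.64 .$$

Now $0.64\sqrt{\pi/2}<0.81<\sqrt{2/3}$, and $W\ge\sqrt{2/3}\,\widetilde W$ on this interval. This proves (A).

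In the range of (B) we have $\eta<2/3$, $D>37.5$ and $u=t/D<0.387$. Convexity gives $-\frac12\ln(1-\eta)\le\frac34\eta\ln 3<0.824\,\eta$. By (11) it is enough to show that $X\ge0.824\,\eta$.

The function $H_w(x)$ increases with $w$, and

$$\int_0^3H_3\,dx=\frac{2\sinh1.5-3}{\cosh1.5-1}>0.93,\qquad\int_0^3xH_3\,dx=4-\frac{4.5}{\cosh1.5-1}>0.67 .$$

Using $d^2u=\eta t$ and $e^{ux}\ge1+ux$ in (15), we find

$$X/\eta\ge\frac t8(1-4u^2)(0.93+0.67u).$$

For $u\le1/4$ this exceeds $0.84$, because $t\ge9.72$. For $1/4\le u\le0.387$ use $t=uD\ge37.5u$. The resulting lower bound is log-concave in $u$, and its endpoint values exceed $0.96$ and $0.86$. This proves (B) and completes the proof of Theorem 1. ∎

### 2.5 The common area

For $d\ge5$ the value $t=6\ln d+1$ satisfies (3) and $t\le d^2/2$. Indeed, $K_0>\ln d+1/6$, which exceeds $2.05$ for $d\ge6.6$. For $5\le d\le6.6$ we have $t>10.6$ and $t/d^2>0.24$, so $K_0>2.3$.

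Apply (6) to $\kappa(0)$, but keep the lines $\sigma(v)$ belonging to this $t$. The integrand in (7) acquires the factor $e^{-(1-\sigma)t}\le e^{-t/2+t^2/d^2}$. Since $e^{-t/2}\varphi(x/2-t/x)\le\varphi(x/2)$, statements (A) and (B) give

$$\kappa\le2\Phi(-S)\,\exp\frac{(6\ln2S+1)^2}{4S^2},\qquad S\ge2.5 .\tag{20}$$

The last factor is large at moderate $S$, but it tends to 1. The value $2\Phi(-S)$ is approached by one channel with $b\to\infty$. Hence the formula of ref. [1] is asymptotically the largest common area among all experiments with given $S$. The standard bound $\kappa\le M(1/2)=e^{-S^2/2}$ exceeds it by a factor of order $S$.

## 3 Systematic errors in the background and signal cross sections

We adopt the interval model of ref. [1]. Suppose we know only that the mean in channel $i$ is at most $b_i^+$ for standard physics and at least $\mu_i^-$ for new physics. Keep the channels with $\mu_i^->b_i^+$ and construct the likelihood ratio test for the means $b_i^+$ and $\mu_i^-$.

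All its weights are positive, so the probability of claiming discovery is a nondecreasing function of each count. A Poisson variable increases stochastically with its mean. Therefore both $\alpha$ and $\beta$ are largest at the means used to construct the test.

It follows that the bounds on error probabilities in this paper hold for all admissible cross sections simultaneously, with $S$ replaced by

$$S_{\rm sys}=\Big[\sum_i\Big(\sqrt{\mu_i^-}-\sqrt{b_i^+}\Big)_+^2\Big]^{1/2}.\tag{21}$$

No assumption about correlations between the uncertainties is needed. For one channel, (21) is the quantity $S_{12s}$ of ref. [1].

## 4 Exclusion limits on new physics

For exclusion an elementary argument suffices, and we include it for completeness. Let $t$ be a median of $T$ under $P_0$, with ties split so that $\beta=1/2$. The median expected value of the ratio $CL_s$ [15] is then $\alpha/(1-\beta)=2\alpha$.

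We have $\alpha+e^t/2=\kappa(t)=(1+e^t-E_0|e^T-e^t|)/2$, so $2\alpha=1-E_0|e^T-e^t|$. Moreover,

$$E_0|e^T-e^t|\ge E_0(e^{T/2}-e^{t/2})^2\ge{\rm Var}_0\,e^{T/2}=1-e^{-S^2}.$$

Thus for every $S$,

$$\text{median } CL_s\le e^{-S^2},\tag{22}$$

with equality in the limit of zero background. In particular, $S^2\ge3$ guarantees an expected 95% exclusion. Without background this is the familiar requirement of three signal events.

## 5 The guaranteed probability of discovery

Let $U$ be uniform on $[0,1]$ and independent of the data. Define the observed significance $Z$ by

$$\Phi(-Z)=P_0(T>T_{\rm obs})+U\,P_0(T=T_{\rm obs}).\tag{23}$$

Claiming discovery when $Z\ge z$ is the Neyman–Pearson test with $\beta=\Phi(-z)$. So $P_{\rm dis}(z)=P_1(Z\ge z)$.

**Theorem 2.** *For every experiment and every $z$ with $5\le z\le2S$,*

$$P_{\rm dis}(z)\ge\Phi\big(\min\{2S-z,\ S/2\}\big).\tag{24}$$

*For $2S\le4z/3$ the right side is the infimum over all experiments with the given $S$. In particular, if $2S\ge5$, the median of $Z$ in the presence of the signal is at least $2S$.*

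*Proof.* Let $a=d-z$, and suppose first that $a\le z/3$. At the threshold $t$ of the test we have $\alpha+e^t\Phi(-z)=\kappa(t)$. So the bound $\alpha\le\Phi(-a)$ follows if

$$\kappa(t)\le\Phi(-a)+e^t\,\Phi(-z)\quad\text{for all real }t.\tag{25}$$

The function (5) satisfies (25), because $\kappa_G(t)=\min_x[\Phi(x-d)+e^t\Phi(-x)]$.

Put $t_*=(z^2-a^2)/2$ and $t_1=t_*-2\ln2$. We have $\max\{100/9,\ d^2/4\}\le t_*\le d^2/2$, and hence

$$t_1\ge\tfrac78t_*\ge\max\{9.72,\ 7d^2/32\}.$$

For $t\ge t_1$ this gives $K_0\ge31t/144\ge\max\{2.09,\ 0.047d^2\}$. The first number exceeds $\ln d+0.15$ for $d\le6.9$, and the second does so for $d\ge6.9$. Thus Theorem 1 applies on $[t_1,\,0.58d^2]$. We verify (25) in four ranges.

*(i) $t_1\le t\le d^2/2$.* Here $\kappa(t)\le\kappa_G(t)$, which implies (25).

*(ii) $t<t_1$.* The function $\kappa_G$ is the distribution function of a normal variable minus an independent exponential variable, so it is log-concave. Let $\rho=e^{t_*}\Phi(-z)/\Phi(-a)$. Since $\Phi(-x)/\varphi(x)$ decreases, $\rho\le1$. At $t_*$ we have $\kappa_G=(1+\rho)\Phi(-a)$ and $(\ln\kappa_G)'=\rho/(1+\rho)$. Therefore

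$$\ln\frac{\kappa_G(t_1)}{\Phi(-a)}\le\ln(1+\rho)-\frac{2\rho\ln2}{1+\rho}\le0,$$

where the last step uses convexity of $(1+\rho)\ln(1+\rho)$ on $[0,1]$. Hence $\kappa(t)\le\kappa(t_1)\le\kappa_G(t_1)\le\Phi(-a)$.

*(iii) $d^2/2<t\le0.58d^2$.* Put $c=\sqrt{2t}>d$. Splitting the integral (4) at $c$ gives

$$\kappa(t)\le\varphi(0)(c-d)+\tfrac12+e^t\Phi(-c).$$

On $[z,c]$ we have $e^t\varphi(x)\ge\varphi(0)$, so

$$e^t[\Phi(-z)-\Phi(-c)]\ge\varphi(0)(c-d+a)\ge\varphi(0)(c-d)+\tfrac12-\Phi(-a).$$

These two inequalities imply (25).

*(iv) $t>0.58d^2$.* The bound $\Phi(-z)\ge z\varphi(z)/(1+z^2)$ gives $e^{0.58z^2}\Phi(-z)>1/2$ for $z\ge5$. Hence $e^t\Phi(-z)\ge e^{5.8a}/2\ge\Phi(a)$. The right side of (25) is then at least 1, while $\kappa(t)\le1$.

This proves (24) for $d\le4z/3$. For larger $d$, apply the result at the stricter threshold $3d/4$. It gives $P_{\rm dis}(z)\ge P_{\rm dis}(3d/4)\ge\Phi(d/4)$.

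Finally, take one channel and let $b\to\infty$ at fixed $S$. By the central limit theorem, $T$ becomes normal with variance $d^2$ and mean $-d^2/2$ under $P_0$, or $d^2/2$ under $P_1$. So $P_{\rm dis}(z)\to\Phi(d-z)$, which proves sharpness. ∎

**Conventional $p$-values.** Setting $U=1$ in (23) removes the randomization. It lowers the discovery probability by at most the largest atom of $T$ under $P_1$. Every atom is bounded by the long-run average over $\xi$ of

$$|E_1e^{i\xi T}|=e^{-\sum_i\mu_i(1-\cos w_i\xi)}\le\sum_i\frac{\mu_i}N\,e^{-N(1-\cos w_i\xi)},\qquad N=\sum_i\mu_i\ge S^2 .$$

The average of the right side is $J(N)$. By (10), the conventional test therefore satisfies (24) with $1/(2\sqrt N)\le1/(2S)$ subtracted. Since $\Phi(0.5)-1/5.5>1/2$, the condition $2S\ge5.5$ always gives a median significance of at least $5\sigma$ without randomization.

**Comparison with exponential bounds.** The Chernoff bounds are $\beta\le e^{-\sigma t}M(\sigma)$ and $\alpha\le e^{(1-\sigma)t}M(\sigma)$. In the Gaussian limit they certify given errors only when

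$$2S\ge\sqrt{2\ln(1/\beta)}+\sqrt{2\ln(1/\alpha)}.$$

For a 50% chance of a $5\sigma$ discovery this threshold is about $6.67$, whereas Theorem 2 requires $5$. As $S^2$ is proportional to the luminosity, the luminosity needed for the guarantee falls by a factor of about $1.8$.

**Examples.** The Higgs search considered in ref. [1] has $b=2893$ and $s=357$, so $2S=6.44$. Theorem 2 gives $P_{\rm dis}(5)>0.92$, close to the Gaussian estimate $0.93$ of ref. [2]. The same guarantee holds for any histogram with this value of $S$, however sparsely its bins are filled.

For $s=b=100$ with a background that may be 25% larger, (21) gives $2S_{\rm sys}=5.92$ and $P_{\rm dis}(5)>0.82$. The direct Poisson calculation in Table 6 of ref. [2] gives $0.86$.

## 6 Conclusions

We have found the smallest discovery probability compatible with a given value of the significance (1). For $z\ge5$ and $z\le2S\le4z/3$ it equals $\Phi(2S-z)$. The lower bound needs no large-sample approximation and holds for any number of channels. It remains valid under interval uncertainties when $S$ is replaced by (21). The same significance controls the common area through (20) and the expected exclusion through (22).

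The result concerns a specified signal model, and a particular low-background experiment may do considerably better than the guarantee. We have not determined the exact worst case for thresholds below $5\sigma$, outside the stated range of $S$, or for nonrandomized tests.
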